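# Modelling recall in the Amrita–Sahir–Imroz system: An exact condition for memory to protect against collapse

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Patidar and Singh (2026) represented longing and companionship in the life of Amrita Pritam by a single quadratic differential equation. For constant inputs, they found a critical strength of companionship and a locally stable equilibrium. This study allows arbitrary bounded inputs and adds recall of earlier emotional states through an arbitrary distribution of lags. We derive exact variational formulas for the solution and its collapse thresholds, and prove global attraction above these thresholds. The main result determines when recall is protective, meaning that at no strength and under no input does it destroy a trajectory that would otherwise persist. Within a general class of concave regulation laws, this holds if and only if the regulation is quadratic, the recall weight is nonincreasing with age, and the initial state is at or above the level where the equilibria merge. Under these conditions, recall of strength $\rho$ never lowers the state by more than $\rho/(2\delta_2)$, where $\delta_2$ is the quadratic coefficient. This constant is optimal. The study is entirely analytical and makes no empirical or psychological claim.

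## 1. Introduction

An emotional state responds both to present circumstances and to its own past. Remembering better days may carry a person through a difficult period, while remembering worse days may slow a recovery. When circumstances keep changing, it is not clear which effect prevails.

Patidar and Singh (2026) proposed a setting in which this question can be made precise. They modelled Amrita Pritam's emotional state under a longing-related input, associated with Sahir Ludhianvi, and a supportive input, associated with Imroz. Their threshold and stability results assume constant inputs. They examined time-dependent inputs in the nonlinear models by simulation, and left memory kernels for later work.

Our objective is to find the threshold when both features are present, and to decide when memory moves it in the favourable direction. We use three models. The first adds a general recall term to the unified equation and yields exact thresholds and global stability (Results 1–3). The second assumes that older states are recalled no more strongly than newer ones. Stronger recall then never brings collapse forward, whatever the input, provided the state starts at or above the midpoint of the equilibria (Result 4). The third allows a general regulation law and shows that every hypothesis of this protection property is necessary (Result 5).

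## 2. Related Work

Strogatz (1988) and Rinaldi (1998) used differential equations to describe romantic feeling, and Liao and Ran (2007) studied oscillations caused by delays in such models. The direct starting point of our study is Patidar and Singh (2026).

Longo et al. (2021, 2022, 2023) developed the theory of tipping for scalar quadratic and concave equations with time-dependent coefficients. They showed that a single critical value of an additive parameter separates an attractor–repeller pair from the absence of bounded solutions. Their equations have no memory. Núñez et al. (2012) treated attraction in monotone concave systems, and our stability arguments are of that familiar type.

Khalighi et al. (2026) is the closest work on the effect of memory. In simulations of bistable equations with a fractional derivative, they found that memory usually increases resistance to tipping, with exceptions near an unstable equilibrium. They proposed comparing kernels to separate universal effects from kernel-specific ones. Keller-Ressel and Majid (2019) compared Riccati–Volterra and ordinary Riccati equations with constant coefficients, and Ichida (2026) gave criteria for memory-induced blow-up in distributed delay equations.

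Several of our tools are borrowed. Writing a Riccati solution as an extremum goes back to Bellman and to Kalaba (1959). Without recall, Result 2 is a form of the classical variational criterion for disconjugacy (Hartman, 1964, Chapter XI). The calculation in Section 5.2 is a time-reversed version of the fundamental identity for nonlocal derivatives (Vergara and Zacher, 2015). Section 6.2 uses a Melnikov-type argument, an approach applied to tipping by Kuehn and Longo (2022).

The novelty lies in Results 4 and 5. To our knowledge, neither the sharp comparison for all inputs nor the classification of kernels and nonlinearities has appeared before.

## 3. Conceptual Background

### 3.1 The Unified Model

The unified equation of Patidar and Singh is

$$\dot A=\alpha S(t)-\beta A+\gamma I(t)-\delta_1(A-A_0)-\delta_2(A-A_0)^2 .$$

Here $S$ and $I$ are the Sahir-related and Imroz-related inputs, $A_0$ is a reference level, and $\delta_2>0$. Define

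$$\Delta(t)=(\beta+\delta_1)^2+4\delta_2\big(\alpha S(t)+\gamma I(t)-\beta A_0\big),\qquad A_m=A_0-\frac{\beta+\delta_1}{2\delta_2}.$$

For constant inputs $S_0,I_0$ with $\Delta>0$, the equilibria are $A_\pm^*=A_m\pm\sqrt\Delta/(2\delta_2)$. The upper one is locally stable and the lower one is unstable. They merge at $A_m$ when $\gamma$ equals

$$\gamma^*(S_0,I_0)=\frac{\beta A_0-\alpha S_0-(\beta+\delta_1)^2/(4\delta_2)}{I_0}.\tag{1}$$

### 3.2 Conceptual Transition to Recall

We represent recall as a pull of the present state toward a weighted average of earlier states. Like the delayed feedback of Pyragas (1992), this term vanishes on constant trajectories. It leaves $A_\pm^*$ and (1) unchanged, so equilibrium analysis cannot detect its effect.

## 4. Model I: Unified Model with General Recall

### 4.1 Model Formulation

Let $\nu$ be a probability measure on $(0,\infty)$ describing the age of recalled states, and put

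$$Ru(t)=\int\big[u(t-s)-u(t)\big]\,\nu(ds),\qquad K(t)=\nu\big((t,\infty)\big).$$

For a recall strength $\rho\ge0$, the model is

$$\dot A=\alpha S-\beta A+\gamma I-\delta_1(A-A_0)-\delta_2(A-A_0)^2+\rho RA,\qquad A(t)=A_i\ \ (t\le0).$$

The inputs are bounded and measurable. Setting $x=\delta_2(A-A_m)$, $\xi=\delta_2(A_i-A_m)$ and $p=\Delta/4$ gives

$$\dot x=p(t)-x^2+\rho Rx,\qquad x(t)=\xi\ \ (t\le0).\tag{2}$$

The usual contraction argument gives a unique locally Lipschitz solution $x_\rho$ on a maximal interval $[0,T_\rho)$, depending continuously on the data. Differential relations are understood almost everywhere, and $\|\cdot\|$ denotes the supremum norm.

### 4.2 Comparison and Boundedness

For later use, we replace $x^2$ in this subsection by any *admissible law* $g$. This means that $g$ is $C^1$ and strictly convex, $g(0)=g'(0)=0$, and $g(x)\ge c|x|^q$ for large $|x|$, with some $c>0$ and $q>1$.

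*Comparison.* Let $d$ be bounded and continuous on $(-\infty,\tau]$ and absolutely continuous on $[t_0,\tau]$. Suppose that $d\le0$ up to time $t_0$, and that afterwards

$$\dot d\le b(t)d+\rho Rd$$

with $b$ bounded. Then $Z(t)=\sup_{r\le t}\max(d(r),0)$ satisfies $Z(t)\le(\|b\|+\rho)\int_{t_0}^tZ$. Gronwall's inequality gives $d\le0$. Applying this to differences shows that subsolutions stay below solutions, and that solutions increase with $\xi$ and $p$.

*Persistence or collapse.* Choose $X\ge|\xi|$ with $g(X)\ge\|p\|$. Comparison gives $x\le X$. Hence, for a sufficiently large $N>|\xi|$,

$$\dot x\le\|p\|-g(x)+\rho(X-x)\le-\tfrac12g(x)\qquad\text{whenever }x\le-N .$$

Since $1/g$ is integrable at $-\infty$, exactly one of the following occurs:

- The solution **persists**: $T_\rho=\infty$ and $x$ is bounded.
- The solution **collapses**: $T_\rho<\infty$ and $x(t)\to-\infty$ as $t\uparrow T_\rho$.

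The number $N$ can be chosen locally uniformly in $p$. By continuous dependence, a collapsing solution still collapses after a small uniform change of $p$.

### 4.3 Analytical Solution

We return to (2) and introduce two classes of weights.

- For $0<\tau<\infty$, $\mathcal W_\tau$ consists of the positive Lipschitz functions on $[0,\tau]$ with $w(\tau)=1$, extended by zero beyond $\tau$.
- $\mathcal W_\infty$ consists of the functions $w=e^{-\lambda t+b(t)}$ with $\lambda>0$ and $b$ bounded and Lipschitz. Here $w(\infty)=0$.

For each weight, let $F(t)=\int w(t+s)\,\nu(ds)$, and define

$$G=\dot w+\rho(F-w),\qquad B_\rho(w)=w(0)+\rho\int_0^\tau Kw\,dt,$$

$$Q_\rho(w)=\int_0^\tau pw\,dt+\xi B_\rho(w)+\frac14\int_0^\tau\frac{G^2}{w}\,dt .$$

If $u$ is bounded and equals $\xi$ for $t\le0$, Fubini's theorem gives

$$\int_0^\tau w\,Ru\,dt=\int_0^\tau u\,(F-w)\,dt+\xi\int_0^\tau Kw\,dt.\tag{3}$$

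Multiplying (2) by $w$, integrating by parts and using (3), we obtain

$$x(\tau)w(\tau)=\int_0^\tau pw\,dt+\xi B_\rho(w)+\int_0^\tau(xG-x^2w)\,dt .$$

Completing the square yields

$$x(\tau)w(\tau)=Q_\rho(w)-\int_0^\tau w\Big(x-\frac G{2w}\Big)^2dt.\tag{4}$$

This holds for $\tau<T_\rho$. If $x$ persists, it also holds for $\tau=\infty$, with left side zero.

The last integral vanishes when $G=2xw$. On a finite interval $[0,\tau]$, with $w(\tau)=1$, this condition is equivalent to

$$w(t)=e^{-\int_t^\tau(2x+\rho)}+\rho\int_t^\tau e^{-\int_t^r(2x+\rho)}F(r)\,dr.\tag{5}$$

Equation (5) is a linear Volterra equation in reversed time with nonnegative coefficients. For any bounded nonnegative values prescribed beyond $\tau$, successive approximation gives a positive Lipschitz solution on $[0,\tau]$. Prescribing the value zero proves the following.

**Result 1.** *For every $\nu$, every $\rho\ge0$ and every $0<\tau<T_\rho$,*

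$$x_\rho(\tau)=\min_{w\in\mathcal W_\tau}Q_\rho(w).$$

### 4.4 Threshold Analysis

If $x$ persists, (4) shows that $Q_\rho\ge0$ on $\mathcal W_\infty$.

Conversely, suppose that $x$ collapses. Choose $N>|\xi|$ with $N^2-\rho(X+N)>\|p\|$, and a time $\tau$ with $x(\tau)=-N$. Let $\tilde x$ equal $x$ up to $\tau$ and $-N$ afterwards. It is a persistent solution of (2) for an input $\tilde p$ that equals $p$ before $\tau$ and satisfies

$$\tilde p=N^2-\rho R\tilde x>p\qquad(t>\tau).$$

Define

$$\phi(z)=z+\rho\int(1-e^{-zs})\,\nu(ds).$$

Choose $\lambda>0$ with $\phi(\lambda)=2N$. Set $w=e^{-\lambda(t-\tau)}$ for $t\ge\tau$, and extend it to $[0,\tau]$ by (5). Then $w\in\mathcal W_\infty$ and $G=2\tilde xw$ on $(0,\infty)$. Applying (4) to $\tilde x$ gives

$$Q_\rho(w)=-\int_\tau^\infty(\tilde p-p)\,w\,dt<0 .$$

Since $Q_\rho(w)$ is affine in $\xi$ and in $\gamma$, we have the following.

**Result 2.** *The solution persists if and only if $Q_\rho(w)\ge0$ for all $w\in\mathcal W_\infty$. For fixed inputs and parameters, this is equivalent to*

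$$\xi\ge\xi_c(\rho):=\sup_{w\in\mathcal W_\infty}\frac{-Q_\rho(w)|_{\xi=0}}{B_\rho(w)}.$$

*For fixed $\xi$, and $I\ge0$ not almost everywhere zero, it is equivalent to*

$$\gamma\ge\gamma_c(\rho):=\sup_{w\in\mathcal W_\infty}\frac{-Q_\rho(w)|_{\gamma=0}}{\delta_2\int_0^\infty Iw\,dt}.$$

*Either threshold may be $+\infty$.*

To recover (1), take $w=e^{-\varepsilon t}$. Then

$$\varepsilon Q_\rho(w)=\varepsilon\int_0^\infty pe^{-\varepsilon t}dt+\xi\phi(\varepsilon)+\tfrac14\phi(\varepsilon)^2,\tag{6}$$

and $\phi(\varepsilon)\to0$ as $\varepsilon\to0$. Thus every solution collapses if $p$ has a negative long-time mean. On the other hand, $Q_\rho\ge0$ if $p\ge0$ and $\xi\ge0$. For constant inputs and $\xi\ge0$, it follows that $\gamma_c(\rho)=\gamma^*(S_0,I_0)$.

### 4.5 Stability Analysis

We use one observation repeatedly. A bounded, locally absolutely continuous function cannot have derivative at most $-c<0$ at all late times at which it is near its upper limit. The symmetric statement holds for its lower limit. Also, by Fatou's lemma, the limit points of its recalled average lie between these two limits.

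*Arbitrary inputs.* Suppose that the solution $z$ with initial value $\xi$ and input $p-\varepsilon$ persists, for some $\varepsilon>0$. Then $x\ge z$ persists. For small $\eta>0$, the function $E=x-z+\eta\ge\eta$ satisfies

$$\dot E\ge\varepsilon/2-2xE+\rho RE .$$

Let $\hat x$ be a solution with input $p$ and a larger initial value. Then $d=\hat x-x\ge0$ satisfies $\dot d\le-2xd+\rho Rd$. The bounded ratio $r=d/E$ therefore obeys

$$E\dot r\le-\frac\varepsilon2r+\rho\int E(t-s)\big[r(t-s)-r(t)\big]\nu(ds).$$

The observation excludes $\limsup r>0$. Hence $\hat x-x\to0$.

*Convergent inputs.* Suppose instead that $p(t)\to a^2$ with $a>0$, and that $\xi>\xi_c(\rho)$. Put $m=\liminf x$ and $M=\limsup x$. The observation, applied to (2), gives $|M|\le a\le|m|$.

We first show that $M=a$. Let $z$ now be a solution with input $p$ starting in $(\xi_c,\xi)$. The difference $d=x-z\ge0$ is bounded and satisfies $\dot d\ge-2xd+\rho Rd$. In particular, it has a positive lower bound on every half-line $(-\infty,t_0]$. The function $E=a-x$ satisfies

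$$\dot E=-2xE+\rho RE-E^2+(a^2-p).$$

If $M<a$, there are $\eta>0$ and $t_0$ such that $E\ge\eta$ and $\dot E\le-2xE+\rho RE-\eta$ for $t\ge t_0$. Let $\chi=e^{\varepsilon\max(t-t_0,0)}$ and $U=\chi E$. Since

$$|RU-\chi RE|\le\chi\|E\|\int(1-e^{-\varepsilon s})\,\nu(ds),$$

we have $\dot U\le-2xU+\rho RU$ for $t\ge t_0$ when $\varepsilon$ is small. Comparison gives $d\ge cU\to\infty$ for some $c>0$, a contradiction. Thus $M=a$.

We next show that $m\ge0$. Choose $L$ with $\rho K(L)\|x\|<a^2/2$. Let $b=a+\eta$ with $0<\eta<1$. At late times, both $x$ and its recalled average are at most $b$, and $3a^2/4\le p\le b^2$. Hence

$$\frac d{dt}(b-x)\ge-C(b-x),\qquad C=2a+2+\rho .$$

Choose a sufficiently late $t_1$ with $x(t_1)>a-\eta$. Then $b-x\le2\eta e^{CL}$ on $[t_1-L,t_1]$, so $x>0$ there if $\eta$ is small. Just before a first later zero of $x$, we would have $\dot x\ge a^2/4-x^2-\rho x>0$, which is impossible. Therefore $m\ge0$, and so $m=M=a$.

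**Result 3.** *Let $\nu$ and $\rho\ge0$ be arbitrary.*

1. *If $\inf I>0$ and $\gamma>\gamma_c(\rho)$, the difference between any two solutions starting at or above $A_i$ tends to zero.*
2. *If $\Delta(t)\to\Delta_\infty>0$, every solution with $\xi>\xi_c(\rho)$ satisfies $A(t)\to A_m+\sqrt{\Delta_\infty}/(2\delta_2)$. Every solution with $\xi<\xi_c(\rho)$ collapses.*

For the unified-model parameters of Patidar and Singh, $\xi=0.25$ and $\Delta\ge0.01$ for all nonnegative inputs, so $\xi_c\le0<\xi$. Result 3 therefore proves the convergence that they observed numerically for this model.

## 5. Model II: Fading-Recall Model

### 5.1 Model Formulation

We call the recall *fading* if $\nu$ has a nonincreasing density $k$ on $(0,\infty)$. Examples are exponential weights, power laws proportional to $(1+s)^{-q}$ with $q>1$, and uniform weights on $(0,h)$. Model II is equation (2) with fading recall and $\xi\ge0$, that is, $A_i\ge A_m$. The latter condition holds whenever the state starts at the stable equilibrium of some constant inputs.

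For any $\nu$ and any $w\in\mathcal W_\tau$ with $0<\tau\le\infty$, expanding $G^2$ gives

$$Q_\rho(w)+\frac\rho2w(\tau)=Q_0(w)+\rho\Big[\xi\int_0^\tau Kw\,dt+\frac12H(w)\Big]+\frac{\rho^2}4\int_0^\tau\frac{(F-w)^2}w\,dt,\tag{7}$$

where

$$H(w)=w(\tau)+\int_0^\tau\frac{\dot w}w(F-w)\,dt=w(0)+\int_0^\tau\frac{\dot w}wF\,dt .$$

On the right side of (7), the input appears only in $Q_0$. It remains to find the sign of $H$.

### 5.2 Entropy Analysis

First let $\nu$ be uniform on $(0,h)$. Then $F(t)=h^{-1}\int_t^{t+h}w$, so $h\dot F=w(t+h)-w(t)$, and $F\log w$ vanishes at $\tau$. Integration by parts gives

$$hH(w)=hw(0)-\log w(0)\int_0^hw\,dt-\int_0^\tau\big[w(t+h)-w(t)\big]\log w(t)\,dt .$$

Let $\Phi(u)=u\log u-u$, with $\Phi(0)=0$. By convexity,

$$D(u,v):=\Phi(u)-\Phi(v)-(u-v)\log v\ge0\qquad(u\ge0,\ v>0).$$

Since $\Phi(w)$ is integrable and vanishes beyond $\tau$,

$$\int_0^\tau\big[\Phi(w(t))-\Phi(w(t+h))\big]dt=\int_0^h\Phi(w)\,dt .$$

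Combining these relations with $D(u,v)=\Phi(u)-u\log v+v$, we obtain

$$hH(w)=\int_0^\tau D\big(w(t+h),w(t)\big)dt+\int_0^hD\big(w(t),w(0)\big)dt\ \ge\ 0 .$$

Every nonincreasing density is a mixture of uniform densities (Khinchine's representation). Indeed, $k(s)=\int_{(s,\infty)}h^{-1}\pi(dh)$ almost everywhere, where $\pi(dh)=-h\,dk(h)$ is a probability measure. The quantity $H$ is affine in $\nu$, and Fubini's theorem applies because $\dot w/w$ is bounded and $w$ is integrable. Therefore $H(w)\ge0$ for every fading recall.

### 5.3 Threshold Analysis

In Model II, both coefficients of powers of $\rho$ in (7) are nonnegative. Let $0\le\rho<\rho'$. Minimizing over $\mathcal W_\tau$ and using Result 1 gives

$$x_{\rho'}(\tau)+\frac{\rho'}2\ge x_\rho(\tau)+\frac\rho2,\qquad \tau<\min(T_\rho,T_{\rho'}).$$

If $T_{\rho'}<T_\rho$, the left side would tend to $-\infty$ while the right side stayed bounded. Hence $T_{\rho'}\ge T_\rho$.

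The constant $1/2$ cannot be reduced. Fix $\rho>0$, take $p=N^2$ with $N$ large, and let $t_N=N^{-1/2}$. Since $x_\rho\le N$, its recalled average on $[0,t_N]$ is at most $N\theta_N$, where

$$\theta_N=1-K(t_N)+\xi/N\to0 .$$

On this interval, $\dot x_\rho\le N^2+\rho N\theta_N-x_\rho^2-\rho x_\rho$. Consequently,

$$x_\rho(t_N)\le-\frac\rho2+\sqrt{N^2+\rho N\theta_N+\frac{\rho^2}4}=N-\frac\rho2+o(1).$$

Without recall, $x_0(t_N)\ge N\tanh\sqrt N=N-o(1)$. The difference therefore tends to $\rho/2$.

Writing $A(t;\rho)$ for the solution in the original variables, we have proved the following.

**Result 4.** *Suppose that recall is fading and $A_i\ge A_m$. For all bounded inputs and all $0\le\rho<\rho'$,*

$$T_{\rho'}\ge T_\rho,\qquad A(t;\rho')\ge A(t;\rho)-\frac{\rho'-\rho}{2\delta_2}\quad(0\le t<T_\rho).$$

*In particular, the critical companionship strength $\gamma_c(\rho)$ is nonincreasing. For every such kernel and initial state, and every $\rho>0$, the supremum of $A(t;0)-A(t;\rho)$ over bounded inputs and times $t<T_0$ is exactly $\rho/(2\delta_2)$.*

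### 5.4 Periodic Inputs and Interpretation

Periodic inputs show that the threshold can decrease strictly. Let $S$ and $I\ge0$ have a common period $P$, with means $\bar S$ and $\bar I>0$. Put $\bar\gamma=\gamma^*(\bar S,\bar I)$, so that $p$ has mean $\bar p=\delta_2\bar I(\gamma-\bar\gamma)$. By (6), $\gamma_c(\rho)\ge\bar\gamma$.

*Case I: No recall.* Set $\gamma=\bar\gamma$, and suppose that $p$ is not almost everywhere constant. Choose a smooth periodic $\psi$ such that the mean $\overline{p\psi}$ is negative. For $w=e^{-\varepsilon t}(1+\theta\psi)$ with small $\theta>0$,

$$\lim_{\varepsilon\to0}\varepsilon Q_0(w)=\theta\,\overline{p\psi}+O(\theta^2)<0 .$$

Thus $\gamma_c(0)>\bar\gamma$.

*Case II: Strong recall.* Let $\omega_n=2\pi n/P$ for $n\ne0$. Since $\nu$ has a density, the numbers $1-\int\cos(\omega_ns)\,\nu(ds)$ are positive and tend to one. Hence $\operatorname{Re}\phi(i\omega_n)\ge c\rho$. Together with $|\phi(i\omega_n)|\ge|\omega_n|-2\rho$, this gives

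$$|\phi(i\omega_n)|\ge c'(|\omega_n|+\rho),$$

where $c,c'>0$ do not depend on $n$ or $\rho$.

The equation $\dot u-\rho Ru=p-\bar p$ therefore has a periodic solution of mean zero, with Fourier coefficients $p_n/\phi(i\omega_n)$. The Cauchy–Schwarz inequality gives $\|u\|^2=O(1/\rho)$, uniformly for $\gamma\in[\bar\gamma,\bar\gamma+1]$. The function $u-\|u\|\le0\le\xi$ is a subsolution of (2) whenever $\bar p\ge4\|u\|^2$. Therefore

$$\gamma_c(\rho)=\bar\gamma+O(1/\rho)\qquad(\rho\to\infty).$$

In the model's terms, fluctuating circumstances require more companionship than steady circumstances with the same mean. Fading recall reduces this extra requirement monotonically and removes it in the limit.

## 6. Model III: General Regulation and Recall

### 6.1 Model Formulation

To determine which assumptions are responsible for protection, consider

$$\dot x=p(t)-g(x)+\rho Rx,\qquad x(t)=\xi\ \ (t\le0).\tag{8}$$

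Here $g$ is any admissible law, $\nu$ is any probability measure on $(0,\infty)$, and $\xi\in\mathbb R$. If $g(x)=cx^2$, the variable $cx$ reduces (8) to (2).

### 6.2 A Test for Recall-Induced Collapse

Let $\mathcal Y$ be the set of bounded measurable functions that equal $\xi$ for $t\le0$ and equal a negative constant for large $t$. For $y\in\mathcal Y$, define

$$w_y(t)=\exp\int_0^tg'(y(r))\,dr,\qquad J(y)=\int_0^\infty w_y\,Ry\,dt .$$

Formula (3) holds for any integrable weight and gives the following continuity property. Let $y_n$ be uniformly bounded, equal $\xi$ for $t\le0$, and converge weak-$*$ to $\bar y$. If $w_n\to\bar w$ in $L^1(0,\infty)$, then

$$\int_0^\infty w_nRy_n\,dt\to\int_0^\infty\bar w\,R\bar y\,dt.\tag{9}$$

Suppose that $J(y)<0$ for some $y\in\mathcal Y$. We show that weak recall then causes collapse. By one-sided mollification and (9), we may assume that $y$ is smooth. Take $p=\dot y+g(y)$, so that $y$ solves (8) with $\rho=0$. Let $y=-a$ for $t\ge t_1$, and put $\kappa=-g'(-a)>0$.

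The difference $d=x_\rho-y$ satisfies

$$\dot d=-\big[g(y+d)-g(y)\big]+\rho Rd+\rho Ry .$$

On each compact interval, Gronwall's inequality gives first $d=O(\rho)$ and then $d=\rho z+o(\rho)$ uniformly, where

$$z(t)=\frac1{w_y(t)}\int_0^tw_y\,Ry\,dr .$$

Since $J(y)<0$ and $w_y\to0$, we have $z\to-\infty$. Put $C=1+\sup z+\|Ry\|$, and fix $\tau\ge t_1$ with $z(\tau)<-4C/\kappa$. For all sufficiently small $\rho\le\min(1,\kappa/2)$,

$$d\le\rho(1+\sup z)\ \text{ on }(-\infty,\tau],\qquad d(\tau)<-4C\rho/\kappa .$$

After $\tau$, for as long as $d<-4C\rho/\kappa$, convexity of $g$ gives

$$\dot d\le(\kappa-\rho)d+C\rho\le\frac\kappa4d<0 .$$

The inequality on $d$ is therefore preserved, and $x_\rho$ cannot persist. By Section 4.2, it collapses.

For each such $\rho$, collapse also occurs with input $p+\varepsilon$ if $\varepsilon>0$ is small. Without recall, the solution for this input stays above $y$ and satisfies $\dot x=g(-a)+\varepsilon-g(x)$ after $t_1$. It lies strictly above the lower equilibrium of this equation, so it converges to the upper, stable one.

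### 6.3 Necessity of the Three Conditions

We now find $y$ with $J(y)<0$ whenever an assumption of Model II fails.

*Case I: The initial state is too low.* If $\xi<0$, take $y=\xi/2$ for $t>0$. Then $Ry=\xi K/2$ almost everywhere, so $J(y)<0$.

*Case II: The law $g$ is not quadratic.* The curve $\Gamma=\{(g'(u),u):u\in\mathbb R\}$ is then not contained in a line, so its convex hull has nonempty interior. This interior is convex and dense in the hull, and $g'$ takes both signs. It therefore contains a point $(0,\theta)$. For small $\varepsilon>0$, the hull contains both

$$(\varepsilon,\theta-\varepsilon)\qquad\text{and}\qquad(-\varepsilon,\theta+\varepsilon).$$

Let $\bar y$ equal $\xi$ for $t\le0$, $\theta-\varepsilon$ on $(0,t_1]$, and $\theta+\varepsilon$ afterwards. With $\bar w=e^{-\varepsilon|t-t_1|}$,

$$\int_0^\infty\bar w\,R\bar y\,dt=(\xi-\theta+\varepsilon)\int_0^\infty e^{-\varepsilon|t-t_1|}K(t)\,dt-2\varepsilon\int_0^\infty e^{-\varepsilon t}K(t)\,dt .$$

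The first term tends to zero as $t_1\to\infty$, because $K(t)\to0$. Fix $t_1$ so that the total is negative.

Write each of the two displayed points as a finite convex combination of points $(g'(u_j),u_j)$ of $\Gamma$. Let $y_n$ cycle through the values $u_j$ with period $1/n$, using the convex coefficients as time fractions. Use the first combination on $(0,t_1]$ and the second on $(t_1,n]$. For $t>n$, let $y_n$ be the negative constant at which $g'=-\varepsilon$.

The functions $y_n\in\mathcal Y$ are uniformly bounded and converge weak-$*$ to $\bar y$. Moreover,

$$\log w_{y_n}(t)=\log\frac{\bar w(t)}{\bar w(0)}+O(1/n)$$

uniformly in $t\ge0$. By (9), $J(y_n)<0$ for large $n$.

*Case III: The law is quadratic, but recall is not fading.* We may take $g(x)=x^2$. There is a nonnegative $f\in C_c^\infty(0,\infty)$ with $\int f'\,d\nu<0$. Otherwise the distributional derivative of $\nu$ would be nonpositive, and $\nu$ would have a nonincreasing density.

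Choose $t_1$ beyond the support of $f$, and put $\psi(t)=f(t_1-t)$. This function vanishes for $t\le0$ and near $t_1$. The function $R\dot\psi$ is bounded and continuous, with

$$R\dot\psi(t_1)=-\int f'\,d\nu>0 .$$

We can therefore fix $N$ so large that the approximate identity $v=Ne^{-2N|t-t_1|}$ satisfies

$$\int_{\{t>0:\ \psi(t)=0\}}v\,R\dot\psi\,dt>0 .$$

Let $y^0$ equal $\xi$ for $t\le0$, $N$ on $(0,t_1]$, and $-N$ afterwards. Put $y_n=y^0-\frac n2\dot\psi\in\mathcal Y$. Then $w_{y_n}=ve^{-n\psi}/v(0)$, and dominated convergence gives

$$\frac{v(0)}nJ(y_n)\to-\frac12\int_{\{t>0:\ \psi(t)=0\}}v\,R\dot\psi\,dt<0 .$$

These three cases, together with Section 6.2 and Result 4, prove the main result.

**Result 5.** *For equation (8), with $g$, $\nu$ and $\xi$ fixed, the following are equivalent.*

1. *For every bounded input, persistence without recall implies persistence at every recall strength.*
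2. *For every bounded input, the lifespan $T_\rho$ is nondecreasing in $\rho$.*
3. *The law is $g(x)=cx^2$ for some $c>0$, the measure $\nu$ has a nonincreasing density, and $\xi\ge0$.*

*If statement 3 fails, then for every sufficiently small $\rho>0$ there is a smooth, eventually constant input under which the solution without recall converges to the stable equilibrium while the solution with recall collapses.*

In the quadratic case, any bounded $p$ can be realized with $S\ge0$ and constant $I>0$, by taking $A_0$ large with $A_i-A_0$ fixed. The counterexamples therefore occur with nonnegative inputs.

### 6.4 A Single Recall Lag and Interpretation

Recall concentrated at one lag $\sigma>0$ can cause collapse at every strength $\rho>0$. In (2), take

$$\xi=0,\qquad w=e^{\cos\omega t}\operatorname{sech}t,\qquad y=\frac{\dot w}{2w},\qquad p=\dot y+y^2 .$$

Then $x_0=y$ persists, and (4) gives $Q_0(w)=0$. Let $\omega\to\infty$ through values with $\omega\sigma\equiv-\pi/2\pmod{2\pi}$. Since $\sin\theta\,e^{\sin\theta}$ has positive mean,

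$$H(w)=-\omega\int_0^\infty\operatorname{sech}(t+\sigma)\,\sin(\omega t)\,e^{\sin\omega t}dt+O(1)\to-\infty .$$

The last integral in (7) remains bounded. Hence $Q_\rho(w)<0$ for large such $\omega$, and $x_\rho$ collapses by Result 2.

Read metaphorically, memory that weakens with age never makes persistence harder in Model II. Memory that returns preferentially to a particular distance in the past, as an anniversary does, can destabilize the state under suitably timed circumstances.

## 7. Concluding Discussion, Limitations and Future Scope

Model I extends the constant-input threshold and local stability of Patidar and Singh to exact thresholds and global attraction, with time-dependent inputs and arbitrary recall lags. Model II gives a sharp comparison between recall strengths that holds for every input. Model III shows that protection requires all three of its assumptions. In particular, the quadratic term chosen by Patidar and Singh is the only admissible law with this property.

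The study has limitations. Collapse to $-\infty$ means that the trajectory has left the model's meaningful range and does not describe a biographical event. The history before time zero is constant. For a general kernel that is not fading, we prove recall-induced collapse only at small strengths, and do not classify the kernels that are protective at one prescribed strength. The fractional bistable models of Khalighi et al. lie outside our class, so their question about kernels is answered here only for equation (8).

Future work may address the classification at a prescribed strength, kernels of infinite total mass, and models with several interacting emotional variables.
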